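\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Des}{\mathrm{Des}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\key}{\kappa}
\newcommand{\fund}{\mathfrak{F}}
\newcommand{\Kn}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\edge}[1]{\stackrel{#1}{\longleftrightarrow}}

\begin{document}

\title{Sharp criteria for weak dual equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Weak dual equivalence, due to Assaf, is meant to certify that a sum of fundamental slide polynomials is key positive by examining restricted classes of degree at most six. We show that this test is insufficient, as is its analog for every other bound on the degree, and we determine what must be checked instead. All restricted classes of a dual equivalence generate key polynomials if and only if the involutions satisfy a locality condition and the classes of shapes $(2,1^k)$ and $(2^h,1)$ generate key polynomials. None of these shapes can be omitted. For sets of words we prove that the three shapes $(2,1)$, $(2,1,1)$, $(2,2,1)$ suffice, so that the key condition is needed only up to degree five, and this is optimal. Virtual objects are allowed throughout.
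\end{abstract}

\maketitle
\tableofcontents

%
\section{Introduction}
%
\label{sec:introduction}

Key polynomials are the characters of Demazure modules for the general linear group \cite{Dem74,LS90}. They form a basis of the polynomial ring that contains the Schur polynomials, and a nonnegative key expansion refines a nonnegative Schur expansion. For Schur positivity there is a finite local test. Building on the involutions of Haiman \cite{Hai92}, Assaf \cite{Ass15} and Roberts \cite{Rob14} showed that a \emph{dual equivalence} can be recognized from its restrictions to at most six consecutive positions, and each class of a dual equivalence generates a Schur function.

Assaf \cite{Ass17a} proposed a parallel test for key positivity, called \emph{weak dual equivalence}, in which the fundamental slide polynomials of Assaf and Searles \cite{AS17} replace the fundamental quasisymmetric functions. The main theorem \cite[Theorem~3.29]{Ass17a} asserts that if there are no virtual objects, distant involutions commute, and the restricted classes of degree at most six generate stable key polynomials, then every class generates a key polynomial. It has been applied to Schubert polynomials and to products of key and Schur polynomials \cite{Ass17a}, to specialized nonsymmetric Macdonald polynomials \cite{Ass18}, and to skew key polynomials \cite{AvW19}. At the level of monomials rather than slide polynomials, Assaf and Gonz\'alez \cite{AG21,AG25} and Paten and Woodruff \cite{PW26} have characterized Demazure subsets of crystals. In the latter two papers, passing from a union of Demazure crystals to a single one requires further axioms.

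In this paper, we show that the theorem on weak dual equivalence is false as stated, and that raising the bound six does not repair it. For every $h\geq 2$ we construct a dual equivalence class of degree $2h+1$ all of whose proper restricted classes generate stable key polynomials, but whose own generating polynomial is
\[ \key_{0^m\times(2,0,2^{h-1},1)} + \key_{0^m\times(1,2^h)} - \key_{0^m\times(2,1,2^{h-1})}, \]
where exponents denote repeated parts. The case $h=3$ satisfies all hypotheses of \cite[Theorem~3.29]{Ass17a}.

We then give the exact replacement. Theorem~\ref{thm:main} states that all restricted classes of a dual equivalence generate key polynomials if and only if two conditions hold. The first is that the $i$th involution does not disturb the weak descent composition beyond position $i+1$. The proof in \cite{Ass17a} uses this property, but it does not follow from the hypotheses there. The second is that the restricted classes of shapes $(2,1^k)$ and $(2^h,1)$ generate key polynomials, and in each such class only two elements need to be compared. Neither the first condition nor any one of these shapes can be dropped. The proof reconstructs a class from its \emph{columns}, an abstraction of the left keys of Lascoux and Sch\"utzenberger \cite{LS90}.

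A bounded test does exist when the objects are words and the involutions rewrite three consecutive letters. Theorem~\ref{thm:words} states that such a dual equivalence is key positive once its subwords pass the test for the three shapes $(2,1)$, $(2,1,1)$ and $(2,2,1)$. Thus the key condition is needed only up to degree five. Again each shape is necessary, and so is the condition in degree six that makes the involutions a dual equivalence. Every structure covered by the first theorem can be realized by words satisfying the second.

The key positivity of Schubert polynomials \cite{LS90,RS95}, of products of key and Schur polynomials \cite{HLMvW11}, and of specialized nonsymmetric Macdonald polynomials \cite{AG21} have proofs that do not use weak dual equivalence, so these statements are unaffected. We recover the first from Theorem~\ref{thm:words} by a short hand calculation, and we do not revisit the other applications. Numbered references to \cite{Ass17a} are to the arXiv version.

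%
\section{Dual equivalence for slide polynomials}
%
\label{sec:setup}

\subsection{Slide polynomials}

We index the parts of a weak composition $a$ by all integers, with finitely many parts nonzero. When we list the parts, the first one listed has index $1$. We write $\sort(a)$ for the partition formed by the nonzero parts, and $0^m\times a$ for the result of raising all indices by $m$.

A \emph{label} is a weakly increasing sequence of integers $w=(w_1,\ldots,w_n)$. It encodes the weak composition whose $r$th part is the number of entries equal to $r$. Its \emph{descent set} is $\Des(w)=\{j \mid w_j<w_{j+1}\}$.

\begin{definition}[\cite{AS17}]
  The \emph{fundamental slide polynomial} of a label $w$ is $\fund_w=\sum x_{i_1}\cdots x_{i_n}$, summed over $1\leq i_1\leq\cdots\leq i_n$ such that $i_j\leq w_j$ for all $j$ and $i_j<i_{j+1}$ for $j\in\Des(w)$.
\end{definition}

If $w_1\leq 0$, then $w$ is \emph{virtual} and $\fund_w=0$. The remaining $\fund_w$ are linearly independent. Unlike \cite{Ass17a}, we keep the entries of a virtual label. \emph{Shifting} a collection of labels means adding one constant to all their entries.

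We number the letters of a word $u=u_n\cdots u_2u_1$ of integers from right to left. Its label $w(u)$, which encodes the weak descent composition of \cite[Definition~3.2]{Ass17a}, is given by $w_n=u_n$ and
\begin{equation}
  w_j = \begin{cases} w_{j+1} & \text{if } u_{j+1}\leq u_j, \\ \min(u_j,\,w_{j+1}-1) & \text{if } u_{j+1}>u_j. \end{cases}
  \label{e:label}
\end{equation}
Thus $w_j\leq u_j$, and $j$ is a descent exactly when $u_{j+1}>u_j$. For example, $w(24211)=(0,0,1,2,2)$.

\subsection{Key polynomials}

The \emph{key tableau} of $a$ is the semistandard tableau of shape $\sort(a)$ whose $j$th column is $\{r \mid a_r\geq j\}$. Let $\Kn(a)$ be the Knuth class of its reading word. Recall that the Knuth move on a factor $xyz$ with $x>y\leq z$ is
\begin{equation}
  xyz \longleftrightarrow xzy \quad\text{if } z\geq x, \qquad\qquad xyz \longleftrightarrow yxz \quad\text{if } z<x.
  \label{e:knuth}
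\end{equation}
The following is the compatible sequence formula of Reiner and Shimozono. Its reading as a slide expansion appears in \cite[\S4]{MS21}.

\begin{theorem}[{\cite[Theorem~5]{RS95}}]
  For $a$ supported on the positive integers, the key polynomial $\key_a$ is given by
  \begin{equation}
    \key_a=\sum_{u\in\Kn(a)}\fund_{w(u)}.
    \label{e:key}
  \end{equation}
\end{theorem}

These polynomials form a basis of the polynomial ring. For any other $a$ the sum \eqref{e:key} vanishes, and we set $\key_a=0$. For example, Figure~\ref{fig:knuth} gives $\key_{(2,2,0,1)}=\fund_{(1,1,2,2,4)}$.

\begin{figure}[ht]
  \begin{displaymath}
    \setlength{\arraycolsep}{2pt}
    \begin{array}{ccccccccc}
      42121 & \edge{2,3} & 42211 & \edge{4} & 24211 & \edge{2} & 24121 & \edge{3,4} & 21421 \\
      \scriptstyle(0,1,1,2,4) & & \scriptstyle(1,1,2,2,4) & & \scriptstyle(0,0,1,2,2) & & \scriptstyle(0,1,1,2,2) & & \scriptstyle(-1,0,1,1,2)
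    \end{array}
  \end{displaymath}
  \caption{\label{fig:knuth}The class $\Kn(2,2,0,1)$ and its labels. An edge marked $i$ is a Knuth move in positions $i-1,i,i+1$.}
\end{figure}

\begin{definition}
  A finite set of labeled objects is \emph{keyed} if its multiset of labels is $\{w(u)\mid u\in\Kn(a)\}$ for some weak composition $a$.
\end{definition}

A keyed set has generating polynomial $\sum\fund_w=\key_a$, and it stays keyed under shifting. When no label is virtual, a set is keyed exactly when it generates a key polynomial that is $\fund$-stable in the sense of \cite{Ass17a}, meaning that no term of \eqref{e:key} is virtual.

\subsection{Dual equivalence}

We draw tableaux in French notation, with row $1$ at the bottom. An entry $j$ of a standard Young tableau is a descent if $j+1$ lies in a higher row. For $1<i<n$, Haiman's involution $d_i$ on $\SYT(\lambda)$ finds which of $i-1,i,i+1$ lies between the other two in the column reading word. It fixes the tableau if this entry is $i$, and otherwise exchanges the other two entries.

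\begin{definition}
  Let $\A$ be a finite set in which each $T$ has a label $w(T)$ of length $n$. Involutions $\psi_2,\ldots,\psi_{n-1}$ on $\A$ form a \emph{dual equivalence} if each class that they generate has a bijection with some $\SYT(\lambda)$ that preserves descent sets and carries $\psi_i$ to $d_i$. We call $\lambda$ the \emph{shape} of the class.

  A \emph{restricted class on $[p,q]$} is a class generated by the $\psi_i$ with $p<i<q$, labeled by $(w_p,\ldots,w_q)$. Its \emph{degree} is $q-p+1$, and it is \emph{proper} if $[p,q]\neq[1,n]$.
\end{definition}

By \cite{Ass15}, involutions form a dual equivalence as soon as $\psi_i$ and $\psi_j$ commute for $|i-j|\geq3$ and the restricted classes of degree at most six have Schur functions as their quasisymmetric generating functions. Therefore, when there are no virtual objects, a \emph{stable weak dual equivalence} \cite[Definitions~3.20 and~3.28]{Ass17a} is the same as a dual equivalence whose restricted classes of degree at most six are keyed.

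We use the following standard facts; see \cite{Hai92,Ful97}.
\begin{itemize}
\item The set $\SYT(\lambda)$ is a single class. Each of its restricted classes is again a dual equivalence class, and so has a shape. The members of a restricted class on $[p,q]$ agree outside the entries $p,\ldots,q$.
\item The restricted classes of $\SYT(\lambda)$ on $[1,n-1]$ are given by the position of $n$. Their shapes are the partitions obtained by removing a corner of $\lambda$, each occurring once. By evacuation, the same shapes occur on $[2,n]$, each once.
\item Knuth moves form a dual equivalence. The bijection sends $u$ to the recording tableau for the column insertion of $u_1,\ldots,u_n$. The entries $1,\ldots,j$ of this tableau occupy the shape of the insertion tableau of $u_j\cdots u_1$.
\end{itemize}

The next lemma converts a failure to be keyed into a failure of positivity.

\begin{lemma}
  Suppose that a dual equivalence class has degree $n$ and that all entries of its labels are at least $n$. If its generating polynomial is key positive, then it is keyed.
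  \label{lem:single}
\end{lemma}

\begin{proof}
  Let $\key_b$ occur in the expansion. Some word of $\Kn(b)$ has its label among those of the class, so all letters of that word are at least $n$. By \eqref{e:label}, no word of $\Kn(b)$ is then virtual. Hence the labels of the class are the multiset union of the labels of the $\Kn(b)$ that occur. Taking descent sets and using Gessel's expansion \cite{Ges84} gives $s_\lambda=\sum_b s_{\sort(b)}$, so there is only one term.
\end{proof}

\subsection{Two criteria for key positivity}

\begin{definition}
  A dual equivalence is \emph{local} if $w_j(\psi_i T)=w_j(T)$ for all $T$ and all $j\geq i+2$. The \emph{test shapes} are $(2,1^k)$ for $k\geq1$ and $(2^h,1)$ for $h\geq2$.
\end{definition}

\begin{theorem}
  For a dual equivalence on a labeled set $\A$, the following are equivalent:
  \begin{enumerate}
  \item every restricted class, proper or not, is keyed;
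  \item the involutions are local, and every restricted class of test shape is keyed;
  \item every class has a bijection with some $\Kn(a)$ that preserves labels and carries the $\psi_i$ to Knuth moves.
  \end{enumerate}
  In this case each class generates a key polynomial, and $\sum_{T\in\A}\fund_{w(T)}$ is key positive.
  \label{thm:main}
\end{theorem}

For example, if all classes have at most three rows, then locality and the test in degrees up to five suffice. For words, degree five always suffices.

\begin{definition}
  A \emph{word system} is a finite set $\A$ with a word $u(T)$ of length $n$ for each $T\in\A$, together with a dual equivalence for the labels $w(u(T))$, such that $u(\psi_iT)$ and $u(T)$ agree outside positions $i-1,i,i+1$. The \emph{subword labels} of a restricted class on $[p,q]$ are the labels $w(u_q\cdots u_p)$.
\end{definition}

A restricted class, taken with its subwords, is again a word system. Its subword labels agree with its restricted labels $(w_p,\ldots,w_q)$ when $q=n$, but not in general.

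\begin{theorem}
  Suppose that, in a word system, every restricted class of shape $(2,1)$, $(2,1,1)$ or $(2,2,1)$ is keyed with respect to its subword labels. Then the conditions of Theorem~\ref{thm:main} hold. In particular, each class generates a key polynomial.
  \label{thm:words}
\end{theorem}

We prove both theorems in \S\ref{sec:proofs} and show in \S\ref{sec:sharp} that they are sharp.

%
\section{Rigidity of labeled tableaux}
%
\label{sec:rigid}

\subsection{Columns}

Throughout this section, $w$ is a labeling of $\SYT(\lambda)$ with $\Des(w(T))=\Des(T)$, and $n=|\lambda|$. Say that $T$ has \emph{type} $[g_1,\ldots,g_k]$ if $n,n-1,\ldots,n-k+1$ lie in rows $g_1,\ldots,g_k$, respectively. Tableaux of the same type are connected by the $d_i$ with $i\leq n-k-1$. So if $w$ is local, the last $k$ entries of $w(T)$ depend only on the type. A \emph{height} of $\lambda$ is the length of one of its columns.

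\begin{definition}
  For $w$ local and $h$ a height of $\lambda$, the \emph{column} $C_h$ of $w$ is the set formed by the last $h$ entries of $w(T)$, where $T$ has type $[h,h-1,\ldots,1]$.
\end{definition}

These $h$ entries are distinct. For example, the two ends of Figure~\ref{fig:knuth} give $C_3=\{1,2,4\}$ and $C_2=\{1,2\}$.

For a set of integers $C=\{c_1>\cdots>c_h\}$ and an integer $\beta$, define
\[ C\wedge\beta=\{\min(c_j,\beta+1-j)\mid 1\leq j\leq h\}. \]
This is the result of applying \eqref{e:label} to the decreasing word on $C$ when the leftmost label is limited to $\beta$. For example, $\{1,4,6,7\}\wedge5=\{1,3,4,5\}$.

\begin{lemma}
  The operation $\wedge$ has the following properties:
  \begin{enumerate}
  \item if $y\in C$ and $y\leq\beta$, then $y\in C\wedge\beta$;
  \item if $C'\subseteq C$, then $C'\wedge\beta\subseteq C\wedge\beta$;
  \item if $\beta'\leq\beta$, then $(C\wedge\beta)\wedge\beta'=C\wedge\beta'$;
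  \item if $\max C\geq\beta$, then $C\wedge\beta=\{\beta\}\cup\big((C\setminus\{\max C\})\wedge(\beta-1)\big)$.
  \end{enumerate}
  \label{lem:cap}
\end{lemma}

\begin{proof}
  The last two are immediate. For the first two, note that an integer $y\leq\beta$ lies in $C\wedge\beta$ if and only if either $y\in C$ or $C$ has more than $\beta-y$ elements that are at least $y$.
\end{proof}

Say that a restricted class $\D$ \emph{has heights $(g,h)$}, where $g>h\geq1$, if its shape has exactly two columns, of lengths $g$ and $h$. Count positions from the start of the interval of $\D$. There is a unique $U_\D\in\D$ whose only non-descent is $h$, and a unique $V_\D\in\D$ whose only non-descent is $g$. They correspond to the tableaux of types $[g,\ldots,1,h,\ldots,1]$ and $[h,\ldots,1,g,\ldots,1]$. Hence the columns of $\D$ are the set $C^+(\D)$ of the last $g$ entries of the label of $U_\D$, and the set $C^-(\D)$ of the last $h$ entries of the label of $V_\D$.

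The test shapes are those with heights $(g,1)$ or $(h+1,h)$. The following definition isolates what we need from them.

\begin{definition}
  A labeling is \emph{admissible} if it is local and its restricted classes satisfy:
  \begin{itemize}
  \item[(A1)] if $\D$ has heights $(g,1)$ and $C^-(\D)=\{s\}$, then $s\in C^+(\D)$ and the first $g$ entries of the label of $V_\D$ form the set $C^+(\D)\wedge s$;
  \item[(A2)] if $\D$ has heights $(h+1,h)$, then $C^-(\D)\subseteq C^+(\D)$.
  \end{itemize}
\end{definition}

Admissibility passes to restricted classes. We locate classes with two columns by the next lemma.

\begin{lemma}
  Let $g>h\geq1$. Suppose that the largest $g+h$ entries of $T$ occupy exactly $g$ rows and have a single non-descent, which separates them into strings of lengths $g$ and $h$ in either order. Then the restricted class $\D$ of $T$ on these entries has heights $(g,h)$. The largest $g$ entries of $U_\D$ occupy all $g$ rows, and the largest $h$ entries of $V_\D$ occupy the rows that contain two of these $g+h$ cells.
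  \label{lem:window}
\end{lemma}

\begin{proof}
  The descent set of $T$ shows that the shape of $\D$ has at most two columns and at least $g$ rows. If it had more than $g$ rows, some member of $\D$ would have $g+1$ consecutive entries in increasing rows. This is impossible, since all members fill the same cells. Finally, in both $U_\D$ and $V_\D$ the string of length $g$ has one cell in each of the $g$ rows.
\end{proof}

\subsection{Reconstruction from columns}

For a height $g$, let $\lambda^g$ be $\lambda$ with the last cell of row $g$ removed. Restricting $w$ to the class on $[1,n-1]$ formed by the tableaux of type $[g]$ gives a labeling of $\SYT(\lambda^g)$. We denote it by $w|_g$, and its columns by $C^g_h$.

\begin{lemma}
  Suppose that $w$ is local and satisfies {\rm(A1)}. Let $g$ be a height of $\lambda$ and let $r=\max C_g$. Then:
  \begin{enumerate}
  \item $w_n(T)=r$ for every $T$ of type $[g]$;
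  \item $C^g_{g-1}=C_g\setminus\{r\}$ if $g\geq2$;
  \item if $h\geq g$ is a height of $\lambda^g$, then $r\in C_h$ and $C^g_h=C_h\wedge r$.
  \end{enumerate}
  \label{lem:step}
\end{lemma}

\begin{proof}
  The first two statements follow from the definitions. For the third, take $T$ of type $[g,h,h-1,\ldots,1]$, so that $n-1$ is not a descent. If $h=g=1$, then $w_{n-1}(T)=r$ and we are done. Otherwise, by Lemma~\ref{lem:window}, the class $\D$ of $T$ on its largest $h+1$ entries has heights $(h,1)$. Here $V_\D=T$, and $U_\D$ has type $[h,\ldots,1]$. So $C^+(\D)=C_h$ and $C^-(\D)=\{r\}$, and (A1) gives the result.
\end{proof}

\begin{proposition}
  If $w$ is admissible, then $C_h\subseteq C_g$ for all heights $h<g$. Moreover, two admissible labelings of $\SYT(\lambda)$ with the same columns are equal.
  \label{prop:rigid}
\end{proposition}

\begin{proof}
  We use induction on $n$, the case $n=1$ being trivial. The labeling $w$ is determined by the numbers $\max C_g$ and the labelings $w|_g$, and by induction $w|_g$ is determined by its columns. Lemma~\ref{lem:step} gives all columns of $w|_g$ except the $C^g_h$ for heights $h\leq g-2$ of $\lambda$. It therefore suffices to fix heights $h<g$, to prove that $C_h\subseteq C_g$, and, when $h\leq g-2$, to determine $X=C^g_h$ from the columns of $w$. Set $r=\max C_g$.

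  \emph{Case 1: $n=g+h$.} Then $\lambda$ has two columns. If $g=h+1$, the claim is (A2), so assume $g\geq h+2$. By induction applied to $w|_g$, we have $X\subseteq C^g_{g-1}=C_g\setminus\{r\}$.

  Let $k=g-h-1$. Given a standard tableau of shape $(2^h,1)$, add $k$ to each entry, raise the first column by $k$ rows, and put $1,\ldots,k$ in the vacated cells. The result lies in $\SYT(\lambda)$, and the column reading order of the old entries is unchanged. This identifies $\SYT(2^h,1)$ with a restricted class $\D$ on $[k+1,n]$. In it, $U_\D$ has type $[g,h,\ldots,1]$ and $V_\D$ has type $[h,\ldots,1]$. By (A2),
  \[ C_h\subseteq X\cup\{r\}\subseteq C_g. \]
  If $r\notin C_h$, it follows that $X=C_h$.

  Suppose instead that $r\in C_h$. Take $T$ of type $[h,g,g-1,h-1,\ldots,1]$, and let $\D'$ be its class on its largest $h+2$ entries. The only non-descent among them is $n-1$, so $\D'$ has heights $(h+1,1)$ and $V_{\D'}=T$. These entries fill the second column of $\lambda$ and the top two cells of the first. In $U_{\D'}$ the smallest of them lies in row $1$ or row $g-1$, and it is not a descent, so it lies in row $g-1$. Thus $U_{\D'}$ has type $[g,h,\ldots,1,g-1]$, and $C^+(\D')=X\cup\{r\}$. Also $C^-(\D')=\{\max C_h\}=\{r\}$. By (A1), the entries of $w(T)$ in positions $n-h-1,\ldots,n-1$ form the set $(X\cup\{r\})\wedge r=X\cup\{r\}$. Hence $X$ is determined by $w|_h$. Lemma~\ref{lem:step} gives all columns of $w|_h$, so $w|_h$ is determined by the columns of $w$.

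  \emph{Case 2: $n>g+h$.} Take $T$ of type $[g,\ldots,1,h,\ldots,1]$, and let $\D$ be its class on its largest $g+h$ entries. By Lemma~\ref{lem:window}, $\D$ has heights $(g,h)$, with $U_\D=T$ and with $V_\D$ of type $[h,\ldots,1]$. So the columns of $\D$ are $C_g$ and $C_h$. Since $\D$ is proper, induction shows that $C_h\subseteq C_g$ and that these two sets determine all labels of $\D$.

  For $h\leq g-2$, let $W\in\D$ correspond to the tableau of type $[g,h,\ldots,1,g-1,\ldots,1]$ in the shape of $\D$. The tableaux corresponding to $W$ and $T$ have their largest entry in the same cell. So $W$ and $T$ are connected by involutions that do not move $n$, and $W$ has $n$ in row $g$. Among the $g+h$ entries in question, the smallest $g-1$ lie in increasing rows of $W$, and therefore in rows $1,\ldots,g-1$. The next $h$ lie in increasing rows too, and the cells left for them are in rows $1,\ldots,h$. Thus $W$ has type $[g,h,\ldots,1]$, and its label in $\D$ determines $X$.
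\end{proof}

%
\section{Key positivity from words}
%
\label{sec:words}

\subsection{Three rules}

We first turn the hypothesis of Theorem~\ref{thm:words} into explicit rules. An \emph{edge} is a pair $\{T,\psi_iT\}$ with $\psi_iT\neq T$, that is, a restricted class of shape $(2,1)$. In a word system, call this edge \emph{flat} if the letter $u_{i+1}$ is the same at both ends, and \emph{falling} otherwise. A class with heights $(g,1)$ is a path $T_1,\ldots,T_g$, in which the only non-descent of $T_k$ is $k$ and $T_{k+1}=\psi_{k+1}T_k$, positions again being counted within the class.

The rules concern subword labels.
\begin{itemize}
\item[(W1)] In a class $T_1,T_2$ of shape $(2,1)$, if $T_1$ has label $(y,y,x)$, then $T_2$ has label $(y,x,x)$ or $(y-1,y,y)$.
\item[(W2)] In a class $T_1,T_2,T_3$ of shape $(2,1,1)$, if the first edge is falling, then so is the second.
\item[(W3)] In a class $\D$ of shape $(2,2,1)$, we have $C^-(\D)\subseteq C^+(\D)$.
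\end{itemize}
The two alternatives in (W1) are the flat and the falling case, respectively.

We check the rules for two families at once. The \emph{Coxeter--Knuth moves} on reduced words are given by \eqref{e:knuth}, except that when $z=x$, which forces $x=y+1$, the move is $xyx\leftrightarrow yxy$. They form a dual equivalence \cite{EG87}, \cite[Theorem~2.10]{Ass17a}.

\begin{lemma}
  Knuth classes and Coxeter--Knuth classes are word systems satisfying {\rm(W1)--(W3)}.
  \label{lem:knuth}
\end{lemma}

\begin{proof}
  For $x>y\leq z$, the word $xyz$ has label $(y,y,x)$. Its partner is either $xzy$, with label $(y,x,x)$, or one of $yxz$ and $yxy$, with label $(y-1,y,y)$. This proves (W1). Note that the edge is falling whenever $z<x$, and that a flat edge exchanges the two letters on the right.

  For (W2), write $T_1=xyzt$ with $x>y>z\leq t$. If the first edge is falling, then $T_2$ begins with $xzy$. Since $y<x$, the second edge is falling.

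  A class of shape $(2,2,1)$ is a path
  \[ U\edge{2,3}S_1\edge{4}S_2\edge{2}S_3\edge{3,4}V, \]
  as in Figure~\ref{fig:knuth}. Write $U=xyztv$ with $x>y>z\leq t>v$, so that $C^+=\{x,y,z\}$. Since $\psi_3U=\psi_2U$, the move $\psi_3$ is flat at $U$, and $S_1=xytzv$. Then $S_2$ begins with $xty$, $yxt$ or $yxy$, and so ends with $mzv$, where $m\in\{y,t\}$. The move $\psi_2$ replaces $m$ by $m$ or $z$, and by $z$ if $m=t$, because $v<t$. So the first and third letters of $S_3$ from the left lie in $C^+$. Since $\psi_4S_3=\psi_3S_3$, the move $\psi_4$ is flat at $S_3$, and these become the first two letters of $V$. This proves (W3).
\end{proof}

\begin{corollary}
  A word system that satisfies the hypothesis of Theorem~\ref{thm:words} satisfies {\rm(W1)--(W3)}.
  \label{cor:rules}
\end{corollary}

\begin{proof}
  In each of the three shapes, the elements have distinct descent sets. So a keyed class has the same labels as some $\Kn(a)$, element by element. Each rule depends only on these labels. For (W2), this is because $w_3=u_3$ at $T_1$ and $T_2$, and $w_4=u_4$ at all three elements.
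\end{proof}

\subsection{Admissibility}

The first two rules control all hooks with two columns.

\begin{lemma}
  In a word system satisfying {\rm(W1)} and {\rm(W2)}, the subword labels of every class with heights $(g,1)$ satisfy {\rm(A1)}.
  \label{lem:hook}
\end{lemma}

\begin{proof}
  Let the class be $T_1,\ldots,T_g$, with $C^+=\{c_1<\cdots<c_g\}$. The label of $T_1$ is $(c_1,c_1,c_2,\ldots,c_g)$. In $T_k$, labels and letters agree in positions greater than $k$. So the entries of the labels of $T_k$ and $T_{k+1}$ in positions $k,k+1,k+2$ are the subword labels of the edge between them, and they change according to (W1). Later entries do not change. The letters in positions less than $k$ do not change either, and these positions are descents at both ends. Hence a flat edge preserves the first $k$ entries of the label. A falling edge, taking $(y,y,x)$ to $(y-1,y,y)$, replaces the set $Z$ of these entries by $Z\wedge(y-1)$.

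  By (W2) there is an $m$ such that the edges before $T_m$ are flat and those after it are falling. The label of $T_m$ is $(c_1,\ldots,c_m,c_m,\ldots,c_g)$. By induction and Lemma~\ref{lem:cap}, for $k\geq m$ the label of $T_k$ consists of $\{c_1,\ldots,c_k\}\wedge c_m$ followed by $c_m,c_{k+1},\ldots,c_g$. The case $k=g$ is (A1) with $s=c_m$.
\end{proof}

Next we pass from subword labels to restricted labels.

\begin{lemma}
  Let $\D$ be a restricted class with heights $(g,h)$ in a word system. If $C^-(\D)\subseteq C^+(\D)$ holds for the subword labels, then it holds for the restricted labels. If $h=1$, the same is true of {\rm(A1)}.
  \label{lem:transfer}
\end{lemma}

\begin{proof}
  Let $\D$ be a class on $[p,q]$, where we may assume $q<n$. The letter $z=u_{q+1}$ and the entry $\beta=w_{q+1}\leq z$ are constant on $\D$. For $T\in\D$, put $\beta_T=\beta$ if $u_q(T)\geq z$, and $\beta_T=\beta-1$ otherwise. Then $w_q(T)=\min(u_q(T),\beta_T)$.

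  Write $U=U_\D$ and $V=V_\D$, and let $C^-\subseteq C^+$ be the columns for the subword labels. The columns for the restricted labels are $C^-\wedge\beta_V$ and $C^+\wedge\beta_U$, and $\beta_V\leq\beta_U$. If $\beta_V=\beta_U$, they are nested by Lemma~\ref{lem:cap}(2). Otherwise $\max C^-<z\leq\max C^+$, so $C^-\subseteq C^+\setminus\{\max C^+\}$, and they are nested by Lemma~\ref{lem:cap}(2) and (4).

  Now let $C^-=\{s\}$ and $s'=\min(s,\beta_V)$. Let $Z$ be the set of letters of $V$ in positions $p,\ldots,q-1$. The subword label and the restricted label of $V$ begin with $Z\wedge s$ and $Z\wedge s'$, respectively. If $Z\wedge s=C^+\wedge s$, then $Z\wedge s'=C^+\wedge s'=(C^+\wedge\beta_U)\wedge s'$ by Lemma~\ref{lem:cap}(3).
\end{proof}

The remaining point is that, for words, the condition (A2) propagates upward from degree five.

\begin{proposition}
  The labeling of a word system satisfying {\rm(W1)--(W3)} is admissible.
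  \label{prop:words}
\end{proposition}

\begin{proof}
  We use induction on $n$, and identify a class with $\SYT(\lambda)$. The labeling is local because $w_j$ depends only on $u_j,\ldots,u_n$. It satisfies (A1) by Lemmas~\ref{lem:hook} and~\ref{lem:transfer}. By induction, the subword labeling of each proper restricted class is admissible, so Lemma~\ref{lem:transfer} gives (A2) for proper classes. Thus both labelings of every proper restricted class are admissible.

  It remains to prove $C_h\subseteq C_g$ when $\lambda=(2^h,1)$ and $g=h+1$. For $h\leq2$ this follows from (W1) and (W3), so let $h\geq3$. Put $r=\max C_g$, $s=\max C_h$ and $x=\min C_h$. By Lemma~\ref{lem:step}, we have $s\in C_g$. If $s=r$, then Proposition~\ref{prop:rigid} for $w|_h$ gives
  \[ C_h\setminus\{s\}=C^h_{h-1}\subseteq C^h_g=C_g\wedge r=C_g, \]
  and we are done. Assume $s<r$.

  Let $\D$ be the class on $[2,n]$ of the tableau of type $[g,\ldots,1,h,\ldots,1]$. By Lemma~\ref{lem:window}, it has heights $(g,h-1)$, and $V_\D$ has type $[h,\ldots,2]$. Its columns are therefore $C_g$ and $C_h\setminus\{x\}$, and they are nested by Proposition~\ref{prop:rigid}. So we need only show that $x\in C_g$.

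  Take $P$ of type $[g,h,h,h-1,\ldots,1]$. Then $P'=d_{n-1}P$ has type $[h,g,h,h-1,\ldots,1]$. We have $w_n(P)=r$ and $w_n(P')=s<r$, so this edge is falling. By (W1), the label of $P$ ends in $(s,s,r)$ and the label of $P'$ ends in $(s-1,s,s)$. In particular, $s$ is the largest element of $C_g\setminus\{r\}$. The words of $P$ and $P'$ agree in positions $n-h-1,\ldots,n-3$. Let $E$ be the set of their letters in these positions.

  Consider the subword labeling on $[1,n-1]$ of the tableaux of type $[h]$. Its column of height $h-1$ is $C_h\setminus\{s\}$, since the letters in question decrease and so equal their labels. Its column of height $g$ is $E\cup\{u_{n-2}(P'),u_{n-1}(P')\}$. These columns are nested by Proposition~\ref{prop:rigid}. Since $h\geq3$,
  \[ x\leq s-2<w_{n-2}(P')\leq u_{n-2}(P')<u_{n-1}(P'), \]
  and hence $x\in E$.

  The entries of $w(P)$ in positions $n-h-1,\ldots,n-3$ form the set $E\wedge(s-1)$, which contains $x$ by Lemma~\ref{lem:cap}(1). On the other hand, by Lemma~\ref{lem:step}(3) applied to $w|_g$, the entries of $w(P)$ in positions $n-h-1,\ldots,n-2$ form the set $C^g_h\wedge s=C_g\setminus\{r\}$. Therefore $x\in C_g$.
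\end{proof}

\subsection{Proofs of the criteria}
\label{sec:proofs}

Let $w^a$ denote the labeling of $\SYT(\sort(a))$ carried over from $\Kn(a)$ by recording tableaux.

\begin{proposition}
  The admissible labelings are exactly the labelings $w^a$, and the columns of $w^a$ are the columns of the key tableau of $a$.
  \label{prop:classify}
\end{proposition}

\begin{proof}
  Each $w^a$ is admissible by Lemma~\ref{lem:knuth} and Proposition~\ref{prop:words}.

  Read sets as decreasing words. If $C'\subseteq C$, then the insertion tableau of $C'C$ has at most two columns, and its first column has at least $|C|$ cells. That column must be $C$, so $C'C$ and $CC'$ are Knuth equivalent. Hence $\Kn(a)$ contains the word that lists a given column of the key tableau first, followed by the other columns in order. If that column has height $h$, the recording tableau has type $[h,\ldots,1]$. So $C_h$ is that column.

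  Conversely, the columns of an admissible labeling $w$ are nested by Proposition~\ref{prop:rigid}. Placing $C_h$ in each column of $\lambda$ of height $h$ therefore gives the key tableau of some $a$. Then $w=w^a$ by the same proposition.
\end{proof}

In particular, the key polynomial $\key_a$ generated by an admissible class can be read from one element for each height: $a_r$ is the number of columns of $\lambda$ whose set $C_h$ contains $r$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Proposition~\ref{prop:classify}, condition (3) is equivalent to admissibility. Since admissibility includes locality and passes to restricted classes, (3) implies (1) and (2).

  Assume (2), and let $\D$ be a restricted class of test shape. Its labels are those of some $w^a$. The elements $U_\D$ and $V_\D$ are determined by their descent sets, so they have the same labels as under $w^a$. Thus (A1) and (A2) hold, and (3) follows.

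  Assume (1). We prove (3) by induction on $n$, the case $n=1$ being trivial. Identify a class with $\SYT(\lambda)$, and let its multiset of labels be that of $w^a$. After shifting, no label is virtual. By induction and Proposition~\ref{prop:classify}, each class on $[1,n-1]$ carries a labeling $w^b$ under $w$ and a labeling $w^{b'}$ under $w^a$. Deleting the last entry of every label gives $\sum\key_b=\sum\key_{b'}$, with one term on each side for each such class. These classes have distinct shapes, so $b=b'$ for each of them. Hence $w$ and $w^a$ agree in positions $1,\ldots,n-1$. The same argument on $[2,n]$ shows that they agree in positions $2,\ldots,n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:words}]
  Combine Corollary~\ref{cor:rules} with Propositions~\ref{prop:words} and~\ref{prop:classify}.
\end{proof}

By Lemma~\ref{lem:knuth}, every Knuth class and every Coxeter--Knuth class is keyed. Since subwords of a Knuth class form Knuth classes, condition (3) shows that any structure satisfying Theorem~\ref{thm:main} can be realized as a word system satisfying Theorem~\ref{thm:words}.

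\begin{remark}
  A Schubert polynomial is the sum of $\fund_{w(u)}$ over the reduced words $u$ of a permutation \cite{BJS93}, \cite[Definition~3.3]{Ass17a}. We therefore recover the theorem of Lascoux and Sch\"utzenberger \cite{LS90,RS95} that it is a sum of key polynomials, one for each Coxeter--Knuth class. Lemma~\ref{lem:knuth} takes the place of the computer verification in \cite[Lemma~3.31]{Ass17a}.
\end{remark}

%
\section{Obstructions to key positivity}
%
\label{sec:sharp}

\subsection{The test shapes}

Every test shape is an obstruction that cannot be seen in lower degree.

\begin{theorem}
  For each test shape $\lambda$ there is a local labeling of $\SYT(\lambda)$, with no virtual labels, such that every proper restricted class is keyed but the generating polynomial is not key positive. For $\lambda=(2^h,1)$, this polynomial can be taken to be
  \begin{equation}
    \key_{0^m\times(2,0,2^{h-1},1)} + \key_{0^m\times(1,2^h)} - \key_{0^m\times(2,1,2^{h-1})}
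    \label{e:counter}
  \end{equation}
  for any sufficiently large $m$.
  \label{thm:sharp}
\end{theorem}

\begin{proof}
  First let $\lambda=(2,1^k)$, and let $V$ be the tableau whose only non-descent is $n-1$. Start with any $w^a$ of this shape and decrease $w_1(V)$ by one. This preserves descent sets and locality. A proper restricted class that is affected consists of $V$ alone, with a strictly increasing label, and so is keyed. The whole class violates (A1), so it is not keyed. After a large shift, Lemma~\ref{lem:single} applies.

  Now let $\lambda=(2^h,1)$ with $h\geq2$, and put $g=h+1$. Consider the following weak compositions and their columns, where $[i,j]$ denotes an interval of integers.
  \[
  \begin{array}{l|ll}
     & C_g & C_h \\ \hline
    a=(2,0,2^{h-1},1) & \{1\}\cup[3,h+2] & \{1\}\cup[3,h+1] \\
    b=(1,2^h) & [1,h+1] & [2,h+1] \\
    c=(2,1,2^{h-1}) & [1,h+1] & \{1\}\cup[3,h+1]
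  \end{array}
  \]
  Define $w$ to be $w^a$ on tableaux of type $[g]$ and $w^b$ on tableaux of type $[h]$. In all three cases $\max C_h=h+1$ and $C_g\wedge(h+1)=[1,h+1]$. By Lemma~\ref{lem:step} and Proposition~\ref{prop:rigid}, it follows that $w^a=w^c$ on type $[h]$, and that $w^b=w^c$ on type $[g]$. So shifting $w$ by $m$ gives the generating polynomial \eqref{e:counter}, and no label is virtual for large $m$.

  An edge between the two types joins a tableau of type $[g,h,h]$ to one of type $[h,g,h]$. Under both $w^a$ and $w^b$, the label of a tableau of type $[h,g,h,h-1,\ldots,1]$ ends with $1,2,\ldots,h+1,h+1$. The tableaux of type $[h,g,h]$ form a class on $[1,n-3]$ of shape $(2^{h-1})$, whose only column is thus $[1,h-1]$ under both labelings. By Proposition~\ref{prop:rigid}, $w^a=w^b$ on type $[h,g,h]$. Hence $w$ agrees with one of $w^a,w^b$ at both ends of every edge. In particular, $w$ is local.

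  Every proper restricted class is a restricted class of a class on $[1,n-1]$ or on $[2,n]$. So it suffices to show that these four classes are admissible. This is clear for the two classes on $[1,n-1]$.

  Let $\D$ be the class on $[2,n]$ of the tableau of type $[g,\ldots,1,h,\ldots,1]$. The tableaux of type $[g]$ form a class on $[1,n-1]$ of rectangular shape, so they are connected by $d_3,\ldots,d_{n-2}$ and all lie in $\D$. Thus $w=w^b$ on the other class on $[2,n]$.

  By Lemma~\ref{lem:window}, $\D$ has heights $(g,h-1)$ and $V_\D$ has type $[h,\ldots,2]$. The members of $\D$ of type $[h]$ form the class of $V_\D$ on $[2,n-1]$. Under both $w^a$ and $w^b$ we have $C^-(\D)=[3,h+1]$ and $C^+(\D)\wedge(h+1)=[1,h+1]$. By Lemma~\ref{lem:step} and Proposition~\ref{prop:rigid} applied to $\D$, the two labelings agree on these members in positions $2,\ldots,n$. So $w$ restricts on $\D$ to the same labeling as $w^a$, which is admissible.
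\end{proof}

\begin{corollary}
  For every $d$ there is a local dual equivalence with no virtual objects whose restricted classes of degree at most $d$ all generate $\fund$-stable key polynomials, but whose generating polynomial is not key positive. In particular, \cite[Theorem~3.29]{Ass17a} fails in degree seven.
\end{corollary}

The proof shows more. Each edge of the example of shape $(2^h,1)$ occurs, with both of its labels, in a class $\Kn(a)$. So no further necessary condition on individual edges can exclude it.

Locality is also independent of the test shapes.

\begin{proposition}
  There is a labeling of $\SYT(3,1,1)$ for which every restricted class of test shape is keyed but the generating polynomial is not key positive.
\end{proposition}

\begin{proof}
  In $\Kn(3,1,1)$, change the label of $31121$ from $(0,1,1,1,3)$ to $(0,1,1,1,4)$. The classes on $[1,4]$ are unaffected. The one class on $[2,5]$ that changes is $\{31121,13121,11321\}$. It acquires the labels $(1,1,1,4)$, $(0,0,1,1)$, $(0,1,1,1)$, which form the labeling $w^{(3,0,0,1)}$. So all proper restricted classes are keyed, and $(3,1,1)$ is not a test shape. The word $31211=\psi_2(31121)$ still has $w_5=3$, so the labeling is not local. By Theorem~\ref{thm:main} the whole class is not keyed. After a large shift, Lemma~\ref{lem:single} applies.
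\end{proof}

\subsection{Word systems}

\begin{proposition}
  None of the three shapes can be omitted from Theorem~\ref{thm:words}.
\end{proposition}

\begin{proof}
  The following are word systems of shapes $(2,1)$, $(2,1,1)$ and $(2,2,1)$:
  \begin{gather*}
    211\edge{2}331, \qquad\qquad 4322\edge{2}4231\edge{3}4421, \\
    43131\edge{2,3}43311\edge{4}33211\edge{2}33221\edge{3,4}32321.
  \end{gather*}
  The first violates (W1). In the second, both edges satisfy (W1), but a falling edge is followed by a flat one. In the third, all edges satisfy (W1), and both classes of shape $(2,1,1)$ begin with a flat edge, but $C^-=\{2,3\}$ and $C^+=\{1,3,4\}$.

  In each case the proper restricted classes are keyed for their subword labels, by Propositions~\ref{prop:words} and~\ref{prop:classify}, while the whole class is not keyed. After a large shift, Lemma~\ref{lem:single} applies.
\end{proof}

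Theorem~\ref{thm:words} still involves degree six, through the requirement that the involutions form a dual equivalence. Assaf conjectured that the axioms for a dual equivalence up to degree five already imply Schur positivity \cite[Conjecture~3.10]{Ass17b}. We do not settle that conjecture, but its analog for key polynomials is false. The graph underlying our example is the double cover of $\SYT(3,2,1)$ first observed by Musiker \cite[Appendix~B]{Ass15}.

\begin{proposition}
  There is a set of $32$ words of length six, with involutions $\psi_2,\ldots,\psi_5$, that has the following properties. Each $\psi_i$ changes only positions $i-1,i,i+1$, and $\psi_2$ commutes with $\psi_5$. Every restricted class of degree at most five is a word system that is keyed for its subword labels. The generating polynomial is
  \[ \key_{(3,1,2)}+\key_{(2,3,1)}+\key_{(3,2,0,1)}-\key_{(3,2,1)}. \]
\end{proposition}

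\begin{proof}
  Consider the sets
  \begin{align*}
    P &= \{32311,\ 32131,\ 33211,\ 33121,\ 31321\}, \\
    Q &= \{32111,\ 31211,\ 13211,\ 31121,\ 13121,\ 11321\}, \\
    R &= \{23111,\ 21311,\ 21131,\ 12131,\ 12311\}, \\
    R' &= \{23111,\ 21311,\ 21131,\ 22131,\ 22311\},
  \end{align*}
  of which the first three are Knuth classes. Let $\A=1P\cup2P\cup2Q\cup3Q\cup3R'\cup4R$, where the initial digit is prefixed to each word. Let the $\psi_i$ act by Knuth moves, with five exceptions:
  \begin{gather*}
    321131\edge{4}322131, \qquad 231321\edge{5}211321, \qquad 232111\edge{5}423111, \\
    132131\edge{5}412131, \qquad 132311\edge{5}412311.
  \end{gather*}
  These are involutions on $\A$. The move $\psi_2$ fixes the four words in the second and third exceptions and exchanges the last two exceptions, so it commutes with $\psi_5$.

  The classes on $[1,5]$ have subwords $P$, $Q$, $R$ or $R'$. As a labeled graph, $R'$ is isomorphic to $R$, and its classes on $[1,4]$ are Knuth classes. There are six classes on $[2,6]$. Two of them have as subwords the Knuth classes $P$ and $\{13312,13132,31132,31312,33112\}$. The subwords of the other four are listed below. Each list is isomorphic, as a labeled graph, to the class $\Kn(a)$ beneath it, word by word.
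  \[
  \begin{array}{l|llllll}
     & 32113 & 32213 & 32231 & 23213 & 23231 & 23321 \\
    \Kn(1,3,1) & 32122 & 32212 & 32221 & 23212 & 23221 & 22321 \\ \hline
     & 23112 & 21312 & 21132 & 23132 & 23312 & \\
    \Kn(2,3) & 22112 & 21212 & 21221 & 22121 & 22211 & \\ \hline
     & 42131 & 42311 & 23211 & 23121 & 21321 & \\
    \Kn(2,2,0,1) & 42121 & 42211 & 24211 & 24121 & 21421 & \\ \hline
     & 42113 & 41213 & 41231 & 13213 & 13231 & 13321 \\
    \Kn(3,1,0,1) & 42111 & 41211 & 41121 & 14211 & 14121 & 11421
  \end{array}
  \]
  For a smaller class on $[p,q]$ with $q\geq5$, the subword labels are restrictions of those just considered, and for $q\leq4$ the subwords form a Knuth class. So all proper restricted classes are keyed for their subword labels.

  The only words of $\A$ that are not virtual are $332111$, $323111$, $322311$ and $423111$. By \eqref{e:key}, their slide polynomials are $\key_{(3,1,2)}-\key_{(3,2,1)}$, $\key_{(3,2,1)}$, $\key_{(2,3,1)}-\key_{(3,2,1)}$ and $\key_{(3,2,0,1)}$, respectively.
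\end{proof}

Shifting this example removes its virtual words without restoring positivity. Indeed, by \eqref{e:key}, setting the first $m$ variables to zero and renumbering the others sends each key polynomial to a key polynomial or to zero, and it undoes a shift by $m$.

\end{document}
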